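# Approximating Nash Flows over Time in Fully Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fluid queueing model is a standard description of selfish traffic whose congestion changes over time. Its equilibria, called Nash flows over time, are constructed one linear phase after another. Each phase can now be computed in strongly polynomial time, but there can be exponentially or even infinitely many phases.

In practice one settles for an approximate equilibrium and measures it by its *relative gap*, the relative excess of the total journey time over the total best-response time. To our knowledge, no polynomial-time algorithm was known that guarantees a small gap.

We give such an algorithm for single-source, single-sink networks with constant inflow, in the version of the model that permits waiting at vertices. It computes a flow with relative gap at most $\epsilon$ in time polynomial in $1/\epsilon$ and the length of the input. Capacities, transit times and the duration of the inflow are all written in binary. For arbitrary piecewise constant inflows, we obtain average regret at most $\epsilon$ times the optimal makespan.

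## 1 Introduction

The fluid queueing model goes back to Vickrey [20], who used it in 1969 to study a rush-hour bottleneck. Its extension to networks has become a basic model of dynamic traffic in transportation science and algorithmic game theory [3, 5, 15].

Consider a directed graph in which each edge $e$ has a capacity $\nu_e$ and a transit time $\tau_e$. Infinitesimal agents appear at a source $s$ at rate $u$ during $[0,T]$ and travel to a sink $t$. Traffic in excess of an edge's capacity joins a first-in-first-out queue. The resulting flow is a ***Nash flow over time*** if each agent takes a quickest route, given the queues that it will meet.

The basic algorithmic question is how to find such a flow. Koch and Skutella [15] and Cominetti, Correa and Larré [5] showed that an equilibrium can be extended phase by phase, each phase being a static object called a thin flow. Kaiser [14] computed thin flows in polynomial time in series-parallel networks. Very recently, Cominetti et al. [4] did so in all networks. As they point out, this does not give a polynomial algorithm for equilibria, because the number of phases can be exponential [6] or infinite [17].

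It is therefore natural to approximate. Let $C$ be the total journey time of the agents. Let $B$ be the total time they would need if each one, separately, switched to a best response. Then $C\ge B$, with equality at an equilibrium. The ***relative gap*** $(C-B)/B$ is a standard stopping criterion in dynamic traffic assignment [3]. Can it be made at most $\epsilon$ in polynomial time?

**This paper: A Fully Polynomial Approximation Scheme.** We answer this question positively. Our main result (Theorem 15) is a deterministic algorithm that returns a flow over time with
$$C\le(1+\epsilon)B$$
in time polynomial in the bit length of the instance and $1/\epsilon$. Nothing is assumed about the topology or the ratios between capacities, and the running time is polylogarithmic in $T$. Running the algorithm with accuracy $\epsilon^2$ ensures that all but an $\epsilon$-fraction of the agents lose at most $\epsilon$ times the average best-response time.

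We also treat arbitrary piecewise constant inflow rates (Theorem 7). For these we make the average regret at most $\epsilon$ times the optimal makespan, again in fully polynomial time.

We allow agents to wait at vertices, as Olver, Sering and Vargas Koch [18] do in their treatment of approximate equilibria. In networks with cycles, our agents may also revisit a vertex. All time spent in these ways counts toward $C$. Our guarantee concerns total regret, so it is weaker than the guarantee for every agent studied in [18]. We do not claim that the output is close to the exact equilibrium.

**Other related work.** The closest approximation results concern packets. Hoefer et al. [13] compute equilibria of symmetric packet routing games by sending the packets one at a time along quickest routes. Olver, Sering and Vargas Koch [18] prove that packet equilibria give approximate equilibria of the fluid model, and that these converge to the exact one as the packet size tends to zero. Their error bounds contain network-dependent constants. Moreover, routing packets one at a time takes time proportional to the total volume. The iterative methods of the transportation literature handle richer models, but their convergence proofs assume monotonicity of the path delays [12].

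More is known for neighboring problems. Optimal flows over time have exact algorithms [10, 11] and approximation schemes [9]. For static routing, small average regret is the equilibrium notion of Blum, Even-Dar and Ligett [2].

We use several earlier ideas. Our packet algorithm builds on the greedy rule of [13]. Our algorithm for long horizons starts from a temporally repeated flow of Ford and Fulkerson [11]. It takes implicit steps, as in the proximal point method [19], and its analysis uses the potential function of Cominetti, Correa and Olver [6]. Small safety stocks have long been used to turn fluid schedules into job-shop schedules [1, 8]. Here they keep queues from ever being too short.

## 2 Technical Overview

This section describes the algorithm informally. We take $u=1$.

**How to think about rounding errors.** Suppose that traffic enters a queue at twice its capacity. A driver who reaches the queue one second early leaves it two seconds early. Along a path, such a lead can grow exponentially. A rounding scheme is therefore dangerous if it leaves a queue slightly too short, or delivers traffic to a queue slightly late.

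We make every error one-sided. Each vertex holds a small reserve of agents, who take the place of traffic that is late. Every queue is then at least as long as planned, and the planned journey times are exact lower bounds on the best responses.

**How to think about cost.** The total journey time is the integral over time of the volume in the network. A reserve therefore costs only its volume times its duration, no matter where it is kept. It suffices to make the reserves small compared with the traffic that is in the network anyway.

**Simplification 1: Packets that grow with the reserves.** We route packets greedily. At most about one packet per incoming edge is ever late at a vertex, so a packet is safe if it is small compared with the reserves along its route. The reserves must themselves be delivered by packets. We start with exponentially small reserves and grow them geometrically. This suffices when $T$ is at most a polynomial multiple of the typical journey time $L$.

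**Simplification 2: Removing thin edges.** When $T\gg L$, packets are too slow. We first set aside a tiny steady flow, the *convoy*, whose agents pause at every vertex. The convoy either supplies a vertex with a reserve, or saturates enough edges to block every route through that vertex. This removes any dependence on the smallest capacity.

**Simplification 3: Freezing the flow pattern.** There is a static flow $f$ with journey time $L$ that carries all but an $O(L/T)$ fraction of the inflow. The remainder still matters: over the whole horizon it has volume $\Theta(L)$, enough to change the queues substantially. However, it changes the flow *rates* very little. We can thus compute queue volumes using the fixed rates $f$, which makes them linear in the vector of remaining journey times. Flow conservation makes this linear map positive semidefinite, so each time step is a convex program. A potential argument shows that polynomially many steps suffice.

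**Paper outline.** Section 3 defines the model and shows how to prescribe queues. Section 4 presents the packet algorithm and then treats short and long horizons. Appendix A contains the proofs of four auxiliary lemmas.

## 3 Preliminaries

**Networks.** The graph has $n$ vertices and $m$ edges, and contains an $s$–$t$ path. Capacities and transit times are positive rationals. We assume that no edge enters $s$ or leaves $t$, since quickest routes never use such edges. We write $\mathrm{in}(v)$ and $\mathrm{out}(v)$ for the edges entering and leaving $v$, and $x^+=\max(x,0)$. Throughout, $0<\epsilon\le1$.

**Inflows.** The volume that has appeared at $s$ by time $\xi$ is $U(\xi)$. This function is continuous, nondecreasing and piecewise linear, with rational breakpoints listed in the input. It is zero for $\xi\le0$, and it reaches its final value $Q>0$ for the first time at $T$. The inflow is *constant* if $U(\xi)=u\xi$ on $[0,T]$. *Polynomial time* means polynomial in the input length and $1/\epsilon$.

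**Definition 1.** A *flow over time* specifies the volume $F_e(\xi)$ that has entered each edge $e$ by time $\xi$. This function is nondecreasing, right-continuous and zero for $\xi<0$. The volume that has left the queue of $e$ is
$$X_e(\xi)=\inf_{\psi\le\xi}\big(F_e(\psi-)+\nu_e(\xi-\psi)\big).\tag{1}$$
For all $v\ne t$ and all $\xi$, we require
$$\sum_{e\in\mathrm{out}(v)}F_e(\xi)\le \mathbf 1_{v=s}U(\xi)+\sum_{e\in\mathrm{in}(v)}X_e(\xi-\tau_e).\tag{2}$$
The arrived volume $A(\xi)=\sum_{e\in\mathrm{in}(t)}X_e(\xi-\tau_e)$ must eventually equal $Q$. The first time at which it does is the *makespan*.

To define best responses, imagine a *test driver* of volume zero who wins all ties. If the driver enters $e$ at time $\xi$, it leaves the queue at time $\xi+(F_e(\xi-)-X_e(\xi))/\nu_e$, and reaches the head of $e$ a time $\tau_e$ later. This is nondecreasing in $\xi$, so neither waiting nor cycling helps the driver. Let $\ell(\theta)$ be its earliest arrival time at $t$ when it leaves $s$ at time $\theta$.

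**Definition 2.** The *total journey time* and *total best-response time* are
$$C=\int_0^\infty\big(U(\xi)-A(\xi)\big)\,d\xi,\qquad B=\int_0^T\big(\ell(\theta)-\theta\big)\,dU(\theta).$$
The *regret* of the flow is $C-B$. No agent is faster than a test driver who leaves with it, so every agent contributes a nonnegative amount to the regret.

**Static flows.** A static $s$–$t$ flow $f$ has value $|f|$, and $f_v$ denotes its total outflow from $v$. Given capacities $c$, we call $f$ *$L$-optimal* if it maximizes $L|f|-\sum_e\tau_ef_e$ subject to $0\le f\le c$. Such a flow is acyclic, and its paths have transit time at most $L$.

For a vector $d$ on the vertices with $d_t=0$, and an edge $e=(v,w)$, put
$$g_e(d)=d_v-d_w-\tau_e .$$
We think of $d_v$ as the remaining journey time from $v$, and of $g_e(d)^+$ as the queueing delay on $e$. A vector $0\le p\le c$ is *complementary* to $d$ if $p_e=c_e$ whenever $g_e(d)>0$, and $p_e=0$ whenever $g_e(d)<0$.

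We use three standard facts.

- By linear programming duality, for $L>0$ each $L$-optimal flow is complementary to some $d$ with $d_s=L$ and $0\le d\le L$.
- Every flow over time satisfies $A(\xi)\le\max_{0\le f\le\nu}(\xi|f|-\sum_e\tau_ef_e)$, even when waiting is allowed [10, 11].
- Rational convex quadratic programs can be solved exactly in polynomial time [16].

### 3.1 Building Flows from Schedules

We will first decide when each edge is in use, and only afterwards create the queues.

**Definition 3.** A *schedule* consists of two piecewise linear functions for each edge $e$.

1. The *service* $X_e$ is continuous, is zero for $\xi\le0$, and has slopes in $[0,\nu_e]$.
2. The *lookahead* $h_e$ is nondecreasing and right-continuous. It satisfies $h_e(\xi)\ge\xi$, and $X_e$ has slope $\nu_e$ throughout $[\xi,h_e(\xi)]$.

The *stock* at a vertex $v\ne t$ is
$$S_v(\xi)=\mathbf 1_{v=s}U(\xi)+\sum_{e\in\mathrm{in}(v)}X_e(\xi-\tau_e)-\sum_{e\in\mathrm{out}(v)}X_e(\xi).$$
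The schedule is *valid* if it eventually delivers volume $Q$ to $t$ and
$$\sum_{e\in\mathrm{out}(v)}\nu_e\big(h_e(\xi)-\xi\big)\le S_v(\xi)\quad\text{for all }v\neq t\text{ and all }\xi.\tag{3}$$

**Lemma 4.** *For any schedule, the functions $F_e=X_e\circ h_e$ satisfy (1), and conditions (2) and (3) are equivalent. Thus a valid schedule defines a flow over time. In this flow, a test driver who enters $e$ at time $\xi$ leaves its queue at time $h_e(\xi-)$.*

*Proof.* See Appendix A. ∎

## 4 A $(1+\epsilon)$-Approximation Algorithm for Nash Flows over Time

We begin with an algorithm for arbitrary inflows. Its error is measured against the time scale
$$H=T+D,\qquad\text{where}\quad D=\min_{s\text{–}t\text{ paths }P}\ \sum_{e\in P}\big(\tau_e+Q/\nu_e\big).$$

**Lemma 5.** *Every flow over time has $A(D/(4nm))\le Q/2$. In particular, its makespan is at least $H/(8nm)$.*

*Proof.* See Appendix A. ∎

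Delete the edges with $\tau_e>2H$, and then the vertices that lie on no $s$–$t$ walk. Let $u_{\max}$ be the largest inflow rate and $\nu_{\min}$ the smallest capacity. Set
$$\zeta=\frac{\epsilon}{14n^2},\qquad\sigma=\zeta Q,\qquad\eta=\zeta H,$$
$$\eta_0=\min\Big(\eta,\frac{\sigma}{u_{\max}}\Big),\qquad \sigma_0=\frac{\min(\sigma,\eta_0\nu_{\min})}{n},\qquad\gamma=\frac{\sigma_0}{2\sum_e\nu_e}.$$
Note that $\gamma\le\eta_0$. Let $\theta(x)$ be the first time at which $U$ reaches $\min(x,Q)$. The schedule is built in three stages.

**Seeding.** During $[\theta(\sigma),\theta(\sigma)+\eta_0]$, send volume $\sigma_0$ from $s$ to each $v\ne s,t$. These seeds move at a constant rate, without waiting, along shortest paths for the lengths $\tau$. Their total volume is at most $\sigma$ and their total rate is at most $\nu_{\min}$.

**Routing.** We maintain the dispatched volume $x$, initially that of the seeds. We also maintain a *reserve* $a_v$ for each $v\neq s,t$, initially $\sigma_0$, and a time $b_e$ for each edge, initially $0$. While $x<Q$, perform the following round.

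1. Put $\lambda_s=\theta(x+\sigma)+2\eta_0$. Use Dijkstra's algorithm to solve
$$\lambda_w=\min_{e=(v,w)}\big(\max(\lambda_v,b_e)+\tau_e\big).$$
Let $P$ be an $s$–$t$ path whose edges attain these minima.
2. Put $\beta^*=\min(\sigma,\ \eta\min_{e\in P}\nu_e)$. If an internal vertex $v$ of $P$ has $a_v<\beta^*$, let $z$ be the first one and put $\beta=a_z/(2m)$. Otherwise put $z=t$ and $\beta=\beta^*/(2m)$. If $\beta>Q-x$, reduce it to $Q-x$.
3. Send a *packet* of volume $\beta$ to $z$. That is, serve each edge $e=(v,w)$ of $P$ before $z$ at rate $\nu_e$ during a slot of length $\beta/\nu_e$ that starts at $\max(b_e,\lambda_v-\gamma)$. Set $b_e$ to the end of this slot. We say that the packet *joins* $e$ at time $\lambda_v-\gamma$.
4. Add $\beta$ to $x$ and, if $z\ne t$, to $a_z$.

Let $h_e(\xi)$ be the maximum of $\xi$ and the slot ends of all packets that have joined $e$ by time $\xi$.

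**Draining.** Each $v\ne s,t$ has a path to $t$ whose capacities are all at least $a_v/(2\eta)$. If $a_v$ never grew, any path will do. Otherwise take the suffix of $P$ from the last round in which it grew, after which $a_v\le2\beta^*$. From time $2nH$ on, send each reserve along its path at rate $a_v/(2n\eta)$, without waiting. Together these flows respect the capacities, and they finish by time $6nH$.

**Lemma 6.** *The labels $\lambda_v$ never decrease, and $\lambda_t\le2H$ in every round. There are polynomially many rounds, and the resulting schedule is valid.*

*Proof.* The labels never decrease because $\lambda_s$ and the $b_e$ never decrease. By induction, $b_e$ is at most $\lambda_v$ plus $1/\nu_e$ times the volume of the packets so far on $e=(v,w)$. Following the path that defines $D$ gives $\lambda_t\le\lambda_s+D\le2H$.

Apart from the last round, there are three kinds of rounds.

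- If $z\ne t$, then a reserve smaller than $\sigma$ grows by the factor $1+1/(2m)$. This happens $O(nm\log(2\sigma/\sigma_0))$ times.
- If $z=t$ and $\beta^*=\sigma$, then $x$ grows by $\sigma/(2m)$. This happens at most $2m/\zeta$ times.
- Otherwise some $b_e$, which was at most $2H$, grows by at least $\eta/(2m)$. This happens $O(m^2/\zeta)$ times.

Each reserve is $\sigma_0$ times a power of $1+1/(2m)$, except after the last round. It follows that all volumes and times have polynomial bit length.

The three stages do not overlap on any edge. Indeed, the seeds have reached or passed $v$ by time $\theta(\sigma)+\eta_0+\mathrm{dist}_\tau(s,v)$, which is at most both $\lambda_v-\gamma$ and $2nH$. A packet's slot on $e=(v,w)$ ends by time $\lambda_w+\eta-\tau_e$, so it has arrived at $w$ by time $3H\le2nH$.

When a packet joins $e$, the edge is served at full rate from that moment to the end of the packet's slot. This follows by induction, because joining times never decrease. Hence $h_e$ is a lookahead. The packets' contribution to $F_e=X_e\circ h_e$ is the total volume of those that have joined $e$.

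It remains to check (2). At $s$, the volume dispatched through any round is at most $\min(x+\sigma,Q)$, and this has appeared by time $\lambda_s-\gamma$.

Now let $v\ne s,t$. It suffices to check the time $\xi=\lambda_v-\gamma$ of each round whose packet leaves $v$, counting only the packets up to that round. The volume that they take out of $v$ equals the volume that they and the seed bring to $v$, minus $a_v$. So we must show that at most $a_v$ of this incoming volume is still missing at time $\xi$.

Fix $e\in\mathrm{in}(v)$ and consider the last of these packets to use $e$. When it was routed, $e$ attained the minimum in Step 1. All earlier packets on $e$ therefore reach $v$ by time $\lambda_v$, and at most $\nu_e\gamma$ of their volume is missing at time $\xi$. The last packet has volume at most $a_v/(2m)$, by Step 2 and because $a_v$ never decreases. Summing over $e$, the missing volume is at most $\sigma_0/2+a_v/2\le a_v$.

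Finally, draining delivers all the remaining volume. ∎

**Theorem 7.** *For any piecewise constant inflow rate, a flow over time with regret at most $\epsilon QH$ can be computed in polynomial time. Consequently, the average regret $(C-B)/Q$ can be made at most $\epsilon$ times the optimal makespan in polynomial time.*

*Proof.* Consider the flow defined by the schedule above. Let $x^k,\beta^k,\lambda^k$ be the values in round $k$, with $x^k$ taken at the start of the round.

We claim that $\ell(\theta)\ge\lambda^k_t$ for all $\theta\ge\lambda_s^k$. A driver who uses a deleted long edge arrives after time $2H\ge\lambda^k_t$. Any other driver reaches each vertex $v$ of its route no earlier than $\lambda_v^k$. To see this, suppose that it enters $e=(v,w)$ at a time $\xi\ge\lambda_v^k$. All packets of earlier rounds that use $e$ joined it strictly before $\xi$. By Lemma 4, the driver leaves the queue no earlier than $\max(\lambda_v^k,b_e)$, where $b_e$ is the value at the start of round $k$. So it reaches $w$ no earlier than $\lambda_w^k$.

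Let $x\in[x^k,x^k+\beta^k]$ with $x+3\sigma\le Q$. Then
$$\theta(x+3\sigma)\ge\theta(x^k+\sigma)+2\sigma/u_{\max}\ge\lambda_s^k .$$
Integrating the claim over these $x$, and using $\lambda_t^k\le2H$ for the remaining ones, gives
$$\sum_k\beta^k\lambda_t^k\le\int_0^Q\ell(\theta(x))\,dx+6\sigma H.$$

A packet sent to $t$ in round $k$ arrives by time $\lambda_t^k+\eta$. The reserves have total volume at most $2n\sigma$ and arrive by time $6nH$. The regret is the total arrival time minus the integral above, so it is at most
$$6\sigma H+\eta Q+12n^2\sigma H\le\epsilon QH.$$
For the second statement, replace $\epsilon$ by $\epsilon/(8nm)$ and apply Lemma 5. ∎

### 4.1 Relative Error for Short Horizons

From now on the inflow is constant. Dividing all rates by $u$, we assume that $u=1$ and $Q=T$.

Let $f^*$ minimize the convex quadratic function
$$\sum_e\tau_ef_e+\frac T2(1-|f|)^2$$
over static flows $0\le f\le\nu$. Define
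$$\delta=1-|f^*|,\qquad L=\delta T.$$
By first-order optimality, $f^*$ is $L$-optimal. If $L\le0$, this would force $f^*=0$ and hence $L=T$, a contradiction. Thus $0<\delta\le1$.

**Lemma 8.** *Every flow over time has $C\ge\delta^3TH/(32nm)$.*

*Proof.* Suppose first that $D\ge8nmT$. By Lemma 5, $U-A\ge T/2$ on $[T,D/(4nm)]$. Hence $C\ge TD/(16nm)\ge TH/(32nm)$.

Otherwise $H\le9nmT$. For $0\le\xi\le L$ and every static flow $0\le f\le\nu$,
$$\xi|f|-\sum_e\tau_ef_e\le\frac\xi L\Big(L|f|-\sum_e\tau_ef_e\Big)\le\xi|f^*|.$$
So $A(\xi)\le(1-\delta)\xi$ on $[0,L]$, and $C\ge\delta L^2/2=\delta^3T^2/2\ge\delta^3TH/(18nm)$. ∎

**Theorem 9.** *For constant inflow, a flow over time with $C\le(1+\epsilon)B$ can be computed in time polynomial in the input length, $1/\epsilon$ and $1/\delta$.*

*Proof.* Apply Theorem 7 with accuracy $\epsilon\delta^3/(64nm)$. By Lemma 8, $C-B\le\epsilon C/2$, which implies $C\le(1+\epsilon)B$. ∎

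### 4.2 Relative Error for Long Horizons

We now treat small $\delta$. The parameters of the packet algorithm are no longer needed, and we set
$$\zeta=\frac{\epsilon}{500n},\qquad\alpha=\frac1{\lceil200n^2/\zeta\rceil},\qquad K=\alpha^{-4},\qquad\delta_0=\frac{\alpha^5}{1000nm}.$$
Assume that $\delta\le\delta_0$. We also use
$$W=\zeta T,\qquad\rho=\frac{\delta}{6n^2},\qquad\Gamma=\frac{18L}\alpha,\qquad\kappa=\frac{26n\delta}{\alpha^{3}}.$$
Substituting the definitions gives
$$18L\le\Gamma\le W/2,\qquad81KL\le W,\qquad m\kappa\Gamma\le\alpha L/2,\qquad14\alpha L\le\rho W/2.\tag{4}$$
Put $T_0=4nW\le T/2$, $\Delta=(T-T_0)/K$ and $T_k=T_0+k\Delta$. Delete all edges with $\tau_e>9L$. The flow $f^*$ uses none of them, so it remains $L$-optimal.

**The convoy.** We build a static flow $r$, starting from zero. Suppose that some $v\ne t$ has $r_v<\rho$ and lies on an $s$–$t$ walk of unsaturated edges. Choose such a walk consisting of a simple $s$–$v$ path followed by a simple $v$–$t$ path. Increase $r$ along it until $r_v=\rho$ or an edge becomes saturated, and repeat.

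This ends after at most $n+m$ iterations. Each walk visits every vertex at most twice, and
$$|r|\le n\rho,\qquad\sum_er_e\le2n^2\rho=\delta/3.$$

Let $c=\nu-r$. Let $G'$ be the union of all $s$–$t$ walks whose edges have $c_e>0$, and let $V'$ be its vertex set without $t$. By construction, $r_v\ge\rho$ for every $v\in V'$.

**Lemma 10.** *In polynomial time we can find a flow $f$ that is $L$-optimal for the capacities $c$ and satisfies $\big||f|-|f^*|\big|\le\delta/3$.*

*Proof.* See Appendix A. ∎

Put $\delta'=1-|r|-|f|$. Then $0<\delta'\le2\delta$ and $1/2\le|f|\le1$. Since $f$ is acyclic, it is supported on $G'$, with $f_v\le1$ and $\sum_ef_e\le n$. Choose $d^0$ complementary to $f$ with $d^0_s=L$ and $0\le d^0\le L$.

**The time steps.** In what follows, edge vectors are indexed by the edges of $G'$. Vertex vectors are indexed by $V'$ and take the value zero at $t$. For $0\le p\le c$, define the *excess*
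$$\mathrm{ex}(p)_v=(1-|r|)\mathbf 1_{v=s}+\sum_{e\in\mathrm{in}(v)}p_e-\sum_{e\in\mathrm{out}(v)}p_e .$$
Thus $\mathrm{ex}(f)$ equals $\delta'$ at $s$ and zero elsewhere. Define a matrix $M$ by
$$(My)_v=\alpha^2y_v+\sum_{e=(v,w)}f_e(y_v-y_w).$$
The sum is the change in the volume queued at $v$ when $d$ changes by $y$, computed with the rates $f$. The term $\alpha^2y_v$ will be absorbed by the convoy.

Flow conservation gives $\sum_{e=(v,w)}f_e(y_v^2-y_w^2)=|f|y_s^2$, where the sum is over all edges. Therefore
$$\langle y,My\rangle=\alpha^2\|y\|_2^2+\frac12\sum_{e=(v,w)}f_e(y_v-y_w)^2+\frac{|f|}2y_s^2\ \ge\ \alpha^2\|y\|_2^2+\frac{y_s^2}4.\tag{5}$$

**Lemma 11.** *In polynomial time we can compute complementary pairs $(p^k,d^k)$, for $k=1,\dots,K$, such that*
$$M(d^k-d^{k-1})=\Delta\,\mathrm{ex}(p^k)\qquad\text{and}\qquad\|p^k-f\|_\infty\le\|\mathrm{ex}(p^k)-\mathrm{ex}(f)\|_1 .$$

*Proof.* See Appendix A. ∎

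The next lemma shows that these pairs move slowly and that the journey time stays on the scale $L$.

**Lemma 12.** *For $1\le k\le K$ and every edge $e$ of $G'$,*
$$L\le d_s^k\le9L,\qquad\|d^k-d^{k-1}\|_2\le4\alpha L,\qquad\|d^k-d^0\|_2\le4L/\alpha,$$
$$|g_e(d^k)|\le\Gamma,\qquad|p_e^k-f_e|\le\kappa .$$

*Proof.* Consider the potential of [6],
$$\Phi(d)=(1-|r|)d_s-\sum_ec_e\,g_e(d)^+ .$$
For every $0\le p\le c$,
$$\Phi(d)\le(1-|r|)d_s-\sum_ep_eg_e(d)=\langle\mathrm{ex}(p),d\rangle+\sum_e\tau_ep_e,$$
with equality when $p$ is complementary to $d$. For such a pair, and any $d'$, it follows that
$$\Phi(d')-\Phi(d)\le\langle\mathrm{ex}(p),d'-d\rangle.$$

Put $y^j=d^j-d^{j-1}$. Apply this inequality to each pair $(p^j,d^j)$ with $d'=d^{j-1}$, and then to $(f,d^0)$ with $d'=d^k$. We get
$$\sum_{j\le k}\langle y^j,My^j\rangle\le\Delta\big(\Phi(d^k)-\Phi(d^0)\big)\le\Delta\delta'(d_s^k-L).\tag{6}$$
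By (5) and Cauchy–Schwarz, the left side is at least $(d^k_s-L)^2/(4K)$. Hence
$$0\le d_s^k-L\le4K\Delta\delta'\le8L.$$

The right side of (6) is now at most $16L^2/K$. By (5), $\sum_{j\le k}\|y^j\|_2^2\le16\alpha^2L^2$. This gives $\|y^k\|_2\le4\alpha L$ and $\|d^k-d^0\|_2\le4\alpha L\sqrt K=4L/\alpha$. Consequently, $|g_e(d^k)|\le L+8L/\alpha+9L\le\Gamma$.

Finally, $\|My^k\|_1\le3n\cdot4\alpha L$ and $\Delta\ge T/(2K)$, so $\|\mathrm{ex}(p^k)\|_1\le24n\delta/\alpha^3$. Since $\|\mathrm{ex}(f)\|_1\le2\delta$, Lemma 11 gives $|p^k_e-f_e|\le\kappa$. ∎

**The schedule.** Until time $T$, the service is the sum of two parts.

1. *The convoy.* Agents enter each walk of $r$ at that walk's rate, starting at time zero. They wait for time $W$ before every edge of the walk. By (4), each walk takes at most $2n(W+9L)\le T_0$ time.
2. *The main traffic.* An edge $e=(v,w)$ with $f_e>0$ is served at rate $f_e$ from time
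$$L-d_w^0-\tau_e=L-d^0_v+g_e(d^0)\in[0,L]$$
until $T_0$. During $[T_{k-1},T_k)$, each edge $e$ of $G'$ is served at rate $p_e^k$.

Both parts stop at time $T$. We drain the network afterwards, as described below.

The planned delay of $e$ in step $k$ is
$$q_e^k=\begin{cases}9L&\text{if }c_e=0,\\ g_e(d^k)^+&\text{if }e\text{ is in }G',\\0&\text{otherwise.}\end{cases}$$
If $q_e^k>0$, then $e$ is served at its full rate $r_e+c_e$ throughout $[T_{k-1},T_k)$. We may therefore use the lookahead $h_e(\xi)=\min(\xi+q_e^k,T_k)$ on that interval. At all other times we put $h_e(\xi)=\xi$.

**Lemma 13.** *All stocks are nonnegative on $[0,T_0]$. For $\xi\in[T_{k-1},T_k]$, the convoy contributes $r_vW$ to $S_v(\xi)$. At such times, the main traffic contributes*
$$\mathbf 1_{v=s}\,\delta'T_0+\sum_{e\in\mathrm{out}(v)}f_eg_e(d^k)$$
*at each $v\in V'$, up to an error of at most $13\alpha L$. It contributes nothing at other vertices.*

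*Proof.* The statements about the convoy follow from its definition. Before $T_0$, main traffic reaches $v$ at total rate at least $f_v$ from time $L-d_v^0$ on, and none leaves earlier. So its stock is nonnegative.

If the rates $f$ were used forever, the main stock at a time $\xi\ge T_0$ would be
$$\mathbf 1_{v=s}\,\delta'\xi+\sum_{e\in\mathrm{out}(v)}f_eg_e(d^0).$$
Let $d(\xi)$ interpolate linearly between the values $d(T_j)=d^j$. Ignoring transit times, the change from $f$ to the rates $p^j$ adds the integral of $\mathrm{ex}(p^j)_v-\mathrm{ex}(f)_v$. By Lemma 11, this integral is
$$\big(M(d(\xi)-d^0)\big)_v-\mathbf 1_{v=s}\,\delta'(\xi-T_0).$$
Transit times alter it by at most $9Lm\kappa\le\alpha L/2$. Up to that error, the main stock is
$$\mathbf 1_{v=s}\,\delta'T_0+\sum_{e\in\mathrm{out}(v)}f_eg_e(d(\xi))+\alpha^2\big(d_v(\xi)-d_v^0\big).$$
By Lemma 12, the last term is at most $4\alpha L$ in absolute value. Replacing $d(\xi)$ by $d^k$ changes the sum by at most $8\alpha L$. ∎

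**Draining.** By time $T+9L$, all traffic has reached a vertex. We claim that the volume at each $v\ne t$ is then at most $3(f_v+r_v)W$. The convoy accounts for at most $r_v(W+9L)\le2r_vW$. For $v\in V'$, Lemmas 12 and 13 bound the main traffic by
$$\mathbf 1_{v=s}\,\delta'T_0+f_v(\Gamma+9L)+14\alpha L\le2f_vW+r_vW.$$
Here we used (4) and $\delta'T_0\le8n\delta W\le f_sW$.

The suffixes from $v$ of the paths of $f$ and the walks of $r$ form a $v$–$t$ flow of value $f_v+r_v$. It puts at most $2(f_e+r_e)\le2\nu_e$ on each edge. Starting at time $T+9L$, run each of these flows at $1/(2n)$ of its rate, without waiting, until the volume left at its vertex is exhausted. This respects the capacities. Everything reaches $t$ by time
$$T+9L+6nW+18nL\le T+8nW.$$

**Theorem 14.** *If $\delta\le\delta_0$, the schedule above is valid and computable in polynomial time, and its flow satisfies $C\le(1+\epsilon)B$.*

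*Proof.* The running time follows from Lemmas 10 and 11.

*Validity.* Outside $[T_0,T)$, condition (3) only requires nonnegative stocks, which we have. During $[T_{k-1},T_k)$, its left side is at most
$$\sum_{e\in\mathrm{out}(v)}r_eq_e^k+\sum_{e\in\mathrm{out}(v)}c_eq_e^k .$$
The first sum is at most $r_v\Gamma\le r_vW/2$. The second vanishes unless $v\in V'$. In that case, complementarity and Lemma 12 show that it equals
$$\sum_{e\in\mathrm{out}(v)}p_e^kg_e(d^k)\le\sum_{e\in\mathrm{out}(v)}f_eg_e(d^k)+\alpha L/2,$$
where the sums run over edges of $G'$. Since $r_vW/2\ge\rho W/2\ge14\alpha L$, Lemma 13 gives (3).

*Best responses.* Let $T_{k-1}<\theta\le T_k-9L$. We claim that $\ell(\theta)-\theta\ge d_s^k$.

Suppose that a driver leaving at $\theta$ needs less than $d_s^k\le9L$ time. It uses no deleted edge, and its whole journey lies inside $(T_{k-1},T_k)$. By Lemma 4, it waits $q_e^k$ in the queue of each edge it uses. It therefore avoids all edges with $c_e=0$, so its route lies in $G'$. Each edge $e=(v,w)$ of the route takes time $q_e^k+\tau_e\ge d_v^k-d_w^k$. These bounds sum to $d_s^k$, a contradiction.

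Integrating over $\theta$ and using (4), we obtain
$$B\ge\sum_k(\Delta-9L)d_s^k\ge\Delta\sum_kd_s^k-WL\ge TL/4.\tag{7}$$
The last step uses $d_s^k\ge L$ and $K\Delta\ge T/2$.

*Journey times.* We bound the volume $U-A$ in the network. Up to time $T$, the convoy contributes at most $|r|T_0\le\delta T_0$. Up to time $T_0$, the main traffic contributes at most $L+\delta'T_0$, because it reaches $t$ at rate $|f|$ from time $L$ on. Hence $U-A\le2L$ on $[0,T_0]$.

On $[T_{k-1},T_k]$, the main traffic in transit has volume at most $\sum_e\tau_ef_e+\alpha L/2$. Add the main stocks from Lemma 13, and use the identity
$$\sum_ef_e\big(g_e(d^k)+\tau_e\big)=|f|d_s^k.$$
Together with the convoy, this gives
$$U-A\le d_s^k+3\delta T_0+14n\alpha L\le d_s^k+13n\zeta L.$$
In particular, at most $10L$ volume remains at time $T$. Integrating over $[0,T_0]$, $[T_0,T]$ and $[T,T+8nW]$ yields
$$C\le8nWL+\Big(\Delta\sum_kd_s^k+13nWL\Big)+80nWL.$$
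By (7), $C-B\le102nWL=102n\zeta TL\le408n\zeta B\le\epsilon B$. ∎

The two cases together give our main result.

**Theorem 15.** *Given a single-source, single-sink network with positive rational capacities and transit times, a constant inflow on $[0,T]$, and $0<\epsilon\le1$, one can compute a flow over time with waiting that satisfies $C\le(1+\epsilon)B$. The algorithm is deterministic and runs in time polynomial in the bit length of the input and $1/\epsilon$. It outputs each $F_e$ as an explicit piecewise linear function.*

*Proof.* Compute $\delta$. If $\delta\le\delta_0$, apply Theorem 14. Otherwise $1/\delta$ is bounded by a polynomial in $n$, $m$ and $1/\epsilon$, and we apply Theorem 9. ∎

## 5 Conclusion

Although exact Nash flows over time may have no finite phase-by-phase description, a flow with relative gap $\epsilon$ can be found in fully polynomial time. The exponents in our analysis are large, and we have not tried to reduce them.

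Three questions remain. Can the regret of *every* agent be made small in polynomial time? Can the same gap be reached without waiting at vertices? Can the relative guarantee of Theorem 15 be extended to the inflows covered by Theorem 7?

## A Omitted Proofs

**Lemma 4.** *For any schedule, $F_e=X_e\circ h_e$ satisfies (1), and (2) is equivalent to (3). A test driver who enters $e$ at time $\xi$ leaves its queue at time $h_e(\xi-)$.*

*Proof.* We have $F_e(\psi-)\ge X_e(\psi)$, and $X_e$ has slope at most $\nu_e$. So the infimum in (1) is at least $X_e(\xi)$.

For the reverse inequality, let $\psi\le\xi$ be the least time such that $X_e$ has slope $\nu_e$ throughout $[\psi,\xi]$. Every $\psi'<\psi$ has $h_e(\psi')<\psi$, since otherwise this interval would extend to $\psi'$. Thus $F_e(\psi-)=X_e(\psi)$, and $\psi$ attains the value $X_e(\xi)$ in (1).

Finally, $F_e(\xi)-X_e(\xi)=\nu_e(h_e(\xi)-\xi)$. This identity shows that (2) and (3) are equivalent, and its left limit gives the driver's exit time. ∎

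**Lemma 5.** *Every flow over time has $A(D/(4nm))\le Q/2$, and makespan at least $H/(8nm)$.*

*Proof.* Every $s$–$t$ path has an edge with $\tau_e\ge D/(2n)$ or $\nu_e\le2nQ/D$. These edges therefore contain a cut. By time $D/(4nm)$, those of the first kind have delivered nothing, and those of the second kind have delivered at most $Q/2$ in total. The makespan is thus at least $\max(T,D/(4nm))\ge H/(8nm)$. ∎

**Lemma 10.** *In polynomial time we can find an $L$-optimal flow $f$ for the capacities $c$ with $\big||f|-|f^*|\big|\le\delta/3$.*

*Proof.* Among the $L$-optimal flows for $c$, use linear programming to choose $f$ closest to $f^*$ in the $\ell_1$ norm. Add a return edge $(t,s)$ with transit time $-L$, so that both flows become minimum-cost circulations. Decompose $f-f^*$ into weighted cycles that traverse an edge forward only if $f_e>f_e^*$, and backward only if $f_e<f_e^*$.

A small multiple of any such cycle can be added to $f^*$ within the capacities $\nu$. Suppose that it could also be subtracted from $f$ within the capacities $c$. Optimality of both flows would force the cycle to have cost zero, and subtracting it would bring $f$ closer to $f^*$. This contradicts the choice of $f$.

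So every cycle traverses backward an edge with $f_e=c_e$. On such an edge, $f_e^*-f_e\le r_e$. The total weight of the cycles is therefore at most $\sum_er_e\le\delta/3$, and this bounds the difference on the return edge. ∎

**Lemma 11.** *In polynomial time we can compute complementary pairs $(p^k,d^k)$ with $M(d^k-d^{k-1})=\Delta\,\mathrm{ex}(p^k)$ and $\|p^k-f\|_\infty\le\|\mathrm{ex}(p^k)-\mathrm{ex}(f)\|_1$.*

*Proof.* By (5), $M$ is invertible and $\langle y,M^{-1}y\rangle\ge0$ for all $y$. Given $d^{k-1}$, define the affine map
$$d(p)=d^{k-1}+\Delta M^{-1}\mathrm{ex}(p).$$
Consider the map that sends $p$ to the projection of $p+g(d(p))$ onto the box $0\le p\le c$. It has a fixed point by Brouwer's theorem, and any fixed point $p$ is complementary to $d(p)$.

To find one, we use the usual quadratic program for a monotone complementarity problem [7]:
$$\text{minimize }\sum_e\big(c_eq_e-p_eg_e(d(p))\big)\quad\text{subject to}\quad0\le p\le c,\quad q\ge0,\quad q\ge g(d(p)).$$
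The objective is nonnegative. It vanishes exactly when $p$ is complementary to $d(p)$ and $q=g(d(p))^+$. Up to affine terms it equals $\Delta\langle\mathrm{ex}(p),M^{-1}\mathrm{ex}(p)\rangle$, so it is convex. We can therefore solve the program in polynomial time.

To control bit lengths over the $K$ steps, fix the signs of the $g_e(d(p))$ in the solution found. The solutions $(p,d)$ that obey these signs weakly, and the corresponding equations $p_e=0$ or $p_e=c_e$, form a polytope. Its constraint matrix consists of fixed data, and $d^{k-1}$ appears only on the right-hand side. Take a vertex of this polytope as $(p^k,d^k)$. By Cramer's rule, each step multiplies the common denominator by a number whose bit length is polynomially bounded, independently of $k$. The magnitudes are bounded as well, since $p^k$ lies in the box.

Finally, suppose that some cycle uses forward only edges with $p_e^k>f_e$, and backward only edges with $p_e^k<f_e$. Complementarity gives $g_e(d^k)\ge0\ge g_e(d^0)$ on its forward edges, and the reverse inequalities on its backward edges. The signed sum of $g_e(d^k)-g_e(d^0)$ around a cycle is zero. Hence $g_e(d^k)=0$ on every edge of the cycle. We may thus subtract the cycle from $p^k$ until one more edge has $p_e^k=f_e$, without affecting complementarity or the excess.

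After at most $m$ such cancellations, $p^k-f$ decomposes into paths from vertices where it has net outflow to vertices where it has net inflow. Each path has an endpoint in $V'$, so their total weight is at most $\|\mathrm{ex}(p^k)-\mathrm{ex}(f)\|_1$. ∎

## References

[1] D. Bertsimas and D. Gamarnik. Asymptotically optimal algorithms for job shop scheduling and packet routing. *J. Algorithms* 33, 1999.

[2] A. Blum, E. Even-Dar, and K. Ligett. Routing without regret: on convergence to Nash equilibria of regret-minimizing algorithms in routing games. *Theory of Computing* 6, 2010.

[3] Y.-C. Chiu, J. Bottom, M. Mahut, A. Paz, R. Balakrishna, T. Waller, and J. Hicks. *Dynamic Traffic Assignment: A Primer.* Transportation Research Circular E-C153, 2011.

[4] R. Cominetti, J. Correa, A. Cristi, N. Olver, T. Oosterwijk, and L. Vargas Koch. Computing thin flows in dynamic equilibria via linear exchange markets. arXiv:2612.24912, 2026.

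[5] R. Cominetti, J. Correa, and O. Larré. Dynamic equilibria in fluid queueing networks. *Operations Research* 63, 2015.

[6] R. Cominetti, J. Correa, and N. Olver. Long-term behavior of dynamic equilibria in fluid queuing networks. *Operations Research* 70, 2022.

[7] R. W. Cottle, J.-S. Pang, and R. E. Stone. *The Linear Complementarity Problem.* Academic Press, 1992.

[8] J. G. Dai and G. Weiss. A fluid heuristic for minimizing makespan in job shops. *Operations Research* 50, 2002.

[9] L. Fleischer and M. Skutella. Quickest flows over time. *SIAM J. Computing* 36, 2007.

[10] L. Fleischer and É. Tardos. Efficient continuous-time dynamic network flow algorithms. *Operations Research Letters* 23, 1998.

[11] L. R. Ford and D. R. Fulkerson. Constructing maximal dynamic flows from static flows. *Operations Research* 6, 1958.

[12] K. Han, G. Eve, and T. Friesz. Computing dynamic user equilibria on large-scale networks: from theory to software implementation. arXiv:1810.00777, 2018.

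[13] M. Hoefer, V. Mirrokni, H. Röglin, and S.-H. Teng. Competitive routing over time. *Theoretical Computer Science* 412, 2011.

[14] M. Kaiser. Computation of dynamic equilibria in series-parallel networks. *Mathematics of Operations Research* 47, 2022.

[15] R. Koch and M. Skutella. Nash equilibria and the price of anarchy for flows over time. *Theory of Computing Systems* 49, 2011.

[16] M. K. Kozlov, S. P. Tarasov, and L. G. Khachiyan. The polynomial solvability of convex quadratic programming. *USSR Computational Mathematics and Mathematical Physics* 20, 1980.

[17] L. Mocq, N. Olver, and Y. Yang. Zeno behavior in Nash flows over time. Manuscript, 2026, as cited in [4].

[18] N. Olver, L. Sering, and L. Vargas Koch. Convergence of approximate and packet routing equilibria to Nash flows over time. *FOCS*, 2023. arXiv:2402.04935.

[19] R. T. Rockafellar. Monotone operators and the proximal point algorithm. *SIAM J. Control and Optimization* 14, 1976.

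[20] W. S. Vickrey. Congestion theory and transport investment. *American Economic Review* 59, 1969.
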